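\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\fp}{mod}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\coker}{coker}
\newcommand{\T}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathsf K}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

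\title{Universal localisations of arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schofield classified the universal localisations of a hereditary ring by the wide subcategories of its finitely presented modules. We classify the universal localisations of every ring: they correspond bijectively to the thick subcategories of the category of two-term complexes of finitely generated projective modules. There is no finiteness, homological or injectivity hypothesis. We also characterise when two maps become stably associated over a universal localisation, and we extend Schofield's presentation of the monoid of projective modules and his exact sequence in $K$-theory. The proofs rest on a theorem that lifts retracts from Verdier quotients.
\end{abstract}

\section{Introduction}

Rings are unital, the zero ring is allowed, and modules are right modules. We write $\proj R$ and $\fp R$ for the finitely generated projective and the finitely presented modules. For a set $\sigma$ of maps in $\proj R$, the \emph{universal localisation} $R\to R_\sigma$ is the initial ring homomorphism over which all members of $\sigma$ become invertible. Universal localisations are taken up to isomorphism under $R$. To classify them is to say, in terms of $R$ alone, which further maps become invertible along with $\sigma$.

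\subsection*{Previous results}

Schofield \cite[Theorem 2.3]{S07b} proved that the universal localisations of a right hereditary ring correspond to the \emph{wide} (or well-placed) subcategories of $\fp R$, those closed under kernels, cokernels and extensions. For two-sided hereditary rings he also gave an isomorphism criterion for induced modules and a presentation of the monoid of projective $R_\sigma$-modules \cite[Theorems 2.7 and 4.5]{S07b}. The strongest related results known to us restrict either the ring or the maps.

\begin{itemize}
\item \emph{Special rings.} For hereditary rings, Krause and \v S\v tov\'\i\v cek \cite{KS} extended the bijection to homological epimorphisms and to thick subcategories of perfect complexes. See \cite{BS} for semihereditary rings. Universal localisations correspond to wide subcategories for representation-finite algebras \cite{MS} and for $\tau$-tilting finite algebras \cite{AMV}. Commutative noetherian rings are treated in \cite{AMSTV}.

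\item \emph{Injective maps.} Suppose that every map in $\sigma$ is injective. By work of Neeman and Ranicki \cite{NR01,N07}, the finitely presented modules of projective dimension at most one whose resolutions become invertible over $R_\sigma$ are obtained from the cokernels of $\sigma$ by two-out-of-three and direct summands. See also \cite[Theorem 5.6]{S07a}.

\item \emph{Rigid maps.} Garcia \cite{G23,G24} studied thick subcategories of two-term complexes over finite-dimensional algebras. She showed that one generated by a presilting complex is the restriction of a thick subcategory of the homotopy category \cite[\S3.1]{G24}. B\o rve and Kaipel \cite{BK} recently proved that these particular thick subcategories correspond to the $\tau$-perpendicular categories of modules.
\end{itemize}

\subsection*{New results}

Let $\K(R)$ be the bounded homotopy category of $\proj R$. For a map $f\colon P_1\to P_0$ in $\proj R$, let $C(f)$ be $f$ viewed as a complex in degrees $-1,0$. Let $\K_2(R)\subseteq\K(R)$ consist of the objects isomorphic to some $C(f)$. As in \cite{NOS,G23}, a subcategory $\Sigma\subseteq\K_2(R)$ is \emph{thick} if it contains $0$, is closed under direct summands, and contains all three of $X,Y,Z$ whenever it contains two of them, for every triangle $X\to Y\to Z\to X[1]$ with $X,Y,Z\in\K_2(R)$. We write $f\in\Sigma$ for $C(f)\in\Sigma$.

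Maps $f,g$ are \emph{associated}, written $f\cong g$, if $g=ufv$ with $u,v$ invertible. They are \emph{stably associated} if $f\oplus 1_P\cong g\oplus 1_Q$ for some finitely generated projective $P,Q$. Let $\Delta(s,f,t)$ be the set of all maps of the form
\[
\begin{pmatrix}s&*&*\\0&f&*\\0&0&t\end{pmatrix}.
\]

\begin{mainthm}\label{A}
Let $R$ be any ring.
\begin{enumerate}
\item The assignments $\Sigma\mapsto R_\Sigma$ and $S\mapsto\{X\in\K_2(R): X\otimes_RS\cong0\}$ are mutually inverse bijections between the thick subcategories of $\K_2(R)$ and the universal localisations of $R$.
\item Equivalently, a class of maps in $\proj R$ is the class of all maps inverted by some ring homomorphism if and only if it contains the identity maps, is closed under association and direct summands, and contains all three of $f$, $g$, $\smat{f&h\\0&g}$ whenever it contains two of them.
\item Let $\sigma$ be any set of maps in $\proj R$. Let $\widehat\sigma$ consist of the block upper triangular maps whose diagonal blocks are identities or members of $\sigma$. Then $f$ becomes invertible over $R_\sigma$ if and only if there are $s,t,u\in\widehat\sigma$ such that some member of $\Delta(s,f,t)$ is a direct summand of $u$.
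\end{enumerate}
\end{mainthm}

For right hereditary rings, part (1) specialises to Schofield's theorem (Corollary \ref{wide}). In the next three theorems $R$ is any ring, $\Sigma\subseteq\K_2(R)$ is thick and $S=R_\Sigma$.

\begin{mainthm}\label{B}
Two maps $f,g$ in $\proj R$ become stably associated over $S$ if and only if there are $s,t,s',t'\in\Sigma$ such that some member of $\Delta(s,f,t)$ is associated over $R$ to some member of $\Delta(s',g,t')$.
\end{mainthm}

Let $V(S)$ be the monoid of isomorphism classes in $\proj S$. Let $V_R(S)$ be the submonoid of modules whose class lies in the image of $K_0(R)\to K_0(S)$. Let $\cP\subseteq\K_2(R)$ consist of the objects $X$ such that $X\otimes_RS$ is isomorphic to a projective module in degree $0$. Proposition \ref{modules} describes $\cP$ without reference to $S$. For an extension-closed subcategory $\mathcal C\subseteq\K(R)$, let $A^+(\mathcal C)$ be the commutative monoid generated by its objects, with relations $[0]=0$ and $[Y]=[X]+[Z]$ for all triangles $X\to Y\to Z\to X[1]$ with $X,Y,Z\in\mathcal C$ (see \cite{S07b,ES}).

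\begin{mainthm}\label{C}
Induction gives an isomorphism
\[
A^+(\cP)/([E]=0,\ E\in\Sigma)\;\cong\;V_R(S).
\]
If $R$ is right semihereditary, put $\W=\Sigma\cap\fp R$ and let $\cR$ consist of the $M\in\fp R$ such that $\Ext^1_R(M,-)$ vanishes on $S$-modules. Then
\[
A^+(\cR)/([E]=0,\ E\in\W)\;\cong\;V(S).
\]
\end{mainthm}

The second formula is Schofield's. His proof uses chain conditions on modules over hereditary rings, which semihereditary rings need not satisfy.

\begin{mainthm}\label{D}
Let $K_0(\Sigma)$ be the group completion of $A^+(\Sigma)$. There is an exact sequence
\[
K_1(R)\to K_1(S)\to K_0(\Sigma)\to K_0(R)\to K_0(S).
\]
\end{mainthm}

Schofield \cite{S85} proved this when $R\to S$ is injective. Neeman and Ranicki \cite{NR01} obtained the sequence in general with the Grothendieck group of a triangulated category as its middle term, and reduced that term to two-term complexes when the inverted maps are injective. Our contribution is the reduction in general.

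The main new tool is Theorem \ref{lift}, which holds in any triangulated category. Section \ref{limits} shows that injective maps can miss almost all universal localisations, and that the key saturation statement is false for three-term complexes.

\section{Lifting retracts from a Verdier quotient}\label{abstract}

Let $\T$ be an essentially small triangulated category. Subcategories are full, contain $0$ and are closed under isomorphism. For classes of objects $\mathcal U,\mathcal V$, let $\mathcal U*\mathcal V$ consist of the objects $Z$ admitting a triangle $U\to Z\to V\to U[1]$ with $U\in\mathcal U$ and $V\in\mathcal V$. This operation is associative.

Call $\cH\subseteq\T$ \emph{hereditary} if it is closed under extensions and direct summands and
\begin{equation}\label{her}
\Hom(X,Y[n])=0\qquad(X,Y\in\cH,\ n\ge2).
\end{equation}
Nothing is assumed for negative $n$. Thick subcategories of $\cH$ are defined as for $\K_2(R)$.

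Fix a hereditary $\cH$ and an extension-closed subcategory $\E\subseteq\cH$. Let $\langle\E\rangle$ be the triangulated subcategory generated by $\E$, let $\thick_\T(\E)$ be its closure under direct summands, and let $q\colon\T\to\T/\langle\E\rangle$ be the Verdier quotient. Recall from \cite[\S2.1]{N01} that $qX=0$ if and only if $X\in\thick_\T(\E)$, and that $qf=0$ if and only if $f$ factors through an object of $\langle\E\rangle$. When computing in the quotient we omit $q$ on morphisms.

An \emph{$\E$-inflation} is a map in $\cH$ whose cone lies in $\E$. An \emph{$\E$-deflation} is a map in $\cH$ whose cone lies in $\E[1]$. Both classes are closed under composition and are inverted by $q$. For $X\in\cH$ write
\[
X\preceq W\quad\text{if}\quad W\in\E*X*\E .
\]
Then $W\in\cH$ and $qW\cong qX$. The relation $\preceq$ is transitive. We have $X\preceq W$ whenever there is an $\E$-inflation $X\to W$ or an $\E$-deflation $W\to X$.

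Put $\E^+=\bigcup_n\E[1]*\dots*\E[n]$ and $\E^-=\bigcup_n\E[-n]*\dots*\E[-1]$. The first lemma is a standard sorting argument; compare \cite[\S3.1]{G24}.

\begin{lemma}\label{sort}
$\langle\E\rangle=\E^-*\E*\E^+$.
\end{lemma}

\begin{proof}
For $A,B\in\E$ and $i<j$, every triangle $A[j]\to Z\to B[i]\to A[j+1]$ splits by \eqref{her}. Hence $A[j]*B[i]\subseteq B[i]*A[j]$. Since also $\E*\E=\E$, the right-hand side is closed under extensions. It is clearly closed under shifts, contains $\E$ and lies in $\langle\E\rangle$.
\end{proof}

\begin{lemma}\label{squares}
\begin{enumerate}
\item Let $p\colon W\to X$ be an $\E$-deflation and $b\colon U\to X$ a map in $\cH$. There are an $\E$-deflation $d\colon U_1\to U$ and a map $r\colon U_1\to W$ with $pr=bd$, such that every pair of maps $(w,u)$ with $pw=bu$ factors through $(r,d)$. Dually, $\E$-inflations can be pushed out along maps in $\cH$.
\item Let $p\colon X'\to X$ be an $\E$-deflation and $i\colon X\to X''$ an $\E$-inflation. Then $ip=p'i'$ for an $\E$-inflation $i'\colon X'\to W$ and an $\E$-deflation $p'\colon W\to X''$.
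\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a homotopy pullback \cite[\S1.4]{N01}. The maps $d$ and $p$ have isomorphic cones, so $U_1\in\E*U\subseteq\cH$.

(2) Choose triangles $A\to X'\xrightarrow{p}X\to A[1]$ and $C[-1]\xrightarrow{\gamma}X\xrightarrow{i}X''\to C$ with $A,C\in\E$. Since $\Hom(C[-1],A[1])=0$, we have $\gamma=p\gamma'$ for some $\gamma'\colon C[-1]\to X'$. Let $i'\colon X'\to W$ be the map to the cone of $\gamma'$. The octahedral axiom for $p\gamma'$ gives $p'\colon W\to X''$ with $p'i'=ip$ and with cone $A[1]$.
\end{proof}

\begin{lemma}\label{fractions}
Let $X,Y\in\cH$.
\begin{enumerate}
\item Every morphism $qX\to qY$ has the form $i^{-1}fp^{-1}$, where $p\colon X'\to X$ is an $\E$-deflation, $i\colon Y\to Y''$ is an $\E$-inflation, and $f\colon X'\to Y''$ is a map in $\cH$.
\item If $f\colon X\to Y$ satisfies $qf=0$, then there are such $p$ and $i$ for which $ifp$ factors through an object of $\E$.
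\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{her}, a map from $X$ to an object of $\E^+$ factors through a map $X\to A[1]$ with $A\in\E$. Completing the latter to a triangle gives the first half of the following statement. The second half is dual.
\begin{itemize}
\item[$(*)$] A map from an object of $\cH$ to an object of $\E^+$ is killed by precomposition with some $\E$-deflation. A map from an object of $\E^-$ to an object of $\cH$ is killed by postcomposition with some $\E$-inflation.
\end{itemize}

(1) Write the morphism as $s^{-1}g$, with $g\colon X\to Z$ and a triangle $Y\xrightarrow{s}Z\to N\xrightarrow{\delta}Y[1]$, where $N\in\langle\E\rangle$. By Lemma \ref{sort} there is a triangle $N^-\to N\to N'\to N^-[1]$ with $N^-\in\E^-$ and $N'\in\E*\E^+$. By \eqref{her}, $\Hom(N^-,Y[1])=0$, so $\delta$ factors through a map $\delta'\colon N'\to Y[1]$. Complete $\delta'$ to a triangle $Y\xrightarrow{s'}Z'\to N'\to Y[1]$. There is a map $t\colon Z\to Z'$ with $ts=s'$, and then $s^{-1}g=s'^{-1}tg$. So we may assume that $N\in\E*\E^+$.

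The octahedral axiom now gives $s=ji$, where $i\colon Y\to Y''$ is an $\E$-inflation and $j\colon Y''\to Z$ has cone $N^+\in\E^+$. By $(*)$, some $\E$-deflation $p$ kills the composite $X\xrightarrow{g}Z\to N^+$. Hence $gp=jf$ for some $f$, and $s^{-1}g=i^{-1}fp^{-1}$.

(2) The map $f$ factors through some $N\in\langle\E\rangle$. Choose triangles
\[
N_0\to N\to N^+\to N_0[1],\qquad N^-\to N_0\to B\to N^-[1]
\]
with $N^\pm\in\E^\pm$ and $B\in\E$. By $(*)$, some $p$ kills $X\to N\to N^+$, so $fp$ factors as $X'\to N_0\to Y$. Again by $(*)$, some $i$ kills $N^-\to N_0\to Y$. Then $ifp$ factors through $B$.
\end{proof}

\begin{theorem}\label{lift}
Let $X,Y\in\cH$. Then $qX$ is a retract of $qY$ if and only if there are $W\succeq X$ and $V\succeq Y$ and a split monomorphism $\iota\colon W\to V$ in $\cH$. If $qX\cong qY$, then $\iota$ can be chosen so that $q\iota$ is invertible.
\end{theorem}

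\begin{proof}
The condition is clearly sufficient. Let $\alpha\colon qX\to qY$ and $\beta\colon qY\to qX$ satisfy $\beta\alpha=1$.

\emph{Step 1. There are an $\E$-deflation $p\colon X'\to X$, an $\E$-inflation $i\colon X\to X''$, an object $U\succeq Y$ and maps $X'\xrightarrow{a}U\xrightarrow{b}X''$ such that $ba=ip$ in $\T$. Moreover $qa$ is invertible if $\alpha$ is.}

By Lemma \ref{fractions}(1), write $\alpha=i_1^{-1}a_1p_1^{-1}$ and $\beta=i_2^{-1}b_1p_2^{-1}$, where
\[
X\xleftarrow{p_1}X_1\xrightarrow{a_1}Y''\xleftarrow{i_1}Y
\xleftarrow{p_2}Y'\xrightarrow{b_1}X_2\xleftarrow{i_2}X .
\]
By Lemma \ref{squares}(2), $i_1p_2=p_3i_3$ for an $\E$-inflation $i_3\colon Y'\to U$ and an $\E$-deflation $p_3\colon U\to Y''$. Thus $Y\preceq Y'\preceq U$. Pull back $p_3$ along $a_1$ and push out $i_3$ along $b_1$. This gives an $\E$-deflation $p_4\colon X'\to X_1$, an $\E$-inflation $i_4\colon X_2\to X''$ and maps $a\colon X'\to U$, $b\colon U\to X''$ with
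\[
p_3a=a_1p_4,\qquad bi_3=i_4b_1 .
\]
Put $p=p_1p_4$ and $i=i_4i_2$. In the quotient we have $a=p_3^{-1}i_1\alpha p$ and
\[
ba=i_4b_1(p_3i_3)^{-1}a_1p_4=i_4b_1p_2^{-1}i_1^{-1}a_1p_4=i\beta\alpha p=ip .
\]
Apply Lemma \ref{fractions}(2) to $ip-ba$. After composing $p,a$ with a further $\E$-deflation and $i,b$ with a further $\E$-inflation, we have $ip-ba=vu$ in $\T$, where $X'\xrightarrow{u}B\xrightarrow{v}X''$ and $B\in\E$. Now replace $U$, $a$, $b$ by $U\oplus B$, $\smat{a\\u}$, $(b\ \ v)$.

\emph{Step 2. Construction of $\iota$.}
By Lemma \ref{squares}(2), write $ip=p'i'$ with an $\E$-inflation $i'\colon X'\to W$ and an $\E$-deflation $p'\colon W\to X''$. Then $X\preceq X'\preceq W$.

Pull back $p'$ along $b$, obtaining an $\E$-deflation $d\colon U_1\to U$ and a map $r\colon U_1\to W$. Since $p'i'=ba$, there is $c\colon X'\to U_1$ with
\[
rc=i',\qquad dc=a .
\]
Push out $i'$ along $c$, obtaining an $\E$-inflation $e\colon U_1\to V$ and a map $\iota\colon W\to V$ with $\iota i'=ec$. Then $Y\preceq U\preceq U_1\preceq V$. Since $1_W\circ i'=r\circ c$, the pair $(1_W,r)$ factors through the pushout. In particular there is $\rho\colon V\to W$ with $\rho\iota=1_W$.

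Finally, $\iota=ed^{-1}a\,i'^{-1}$ in the quotient. So $q\iota$ is invertible if $\alpha$ is.
\end{proof}

\begin{corollary}\label{saturated}
Let $X,Y\in\cH$.
\begin{enumerate}
\item $X\in\thick_\T(\E)$ if and only if some $W\succeq X$ is a retract of an object of $\E$.
\item If $\E$ is thick in $\cH$, then $\thick_\T(\E)\cap\cH=\E$.
\item If $\E$ is thick in $\cH$, then $qX\cong qY$ if and only if some object $V$ satisfies $V\succeq X$ and $V\succeq Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take $Y=0$ in Theorem \ref{lift}. The objects $V\succeq0$ are those of $\E$.

(2) Let $X\in\thick_\T(\E)\cap\cH$ and take $W$ as in (1). Then $W\in\E$. There are triangles $A\to X'\to X\to A[1]$ and $X'\to W\to C\to X'[1]$ with $A,C\in\E$. The first shows that $X'\in\cH$. The second then gives $X'\in\E$, and the first gives $X\in\E$.

(3) Suppose that $qX\cong qY$. Theorem \ref{lift} gives $W\succeq X$ and $V\succeq Y$ with $V\cong W\oplus K$ and $qK=0$. As a summand of $V$, the object $K$ lies in $\cH$, so $K\in\E$ by (2). Hence $V\succeq W\succeq X$. The converse is clear.
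\end{proof}

Thus the thick subcategories of $\cH$ correspond bijectively to the thick subcategories of $\T$ that are generated by objects of $\cH$. This applies, for instance, to any small idempotent complete exact category with $\Ext^{\ge2}=0$, inside its bounded derived category. The abelian case is due to Br\"uning \cite{Br}.

\section{The classification}

We first record the elementary dictionary between maps and complexes.

\begin{lemma}\label{dict}
Let $f\colon P_1\to P_0$ and $g\colon Q_1\to Q_0$ be maps in $\proj R$.
\begin{enumerate}
\item An object $X\in\K(R)$ lies in $\K_2(R)$ if and only if $H^n(X)=0$ for $n>0$ and $\Hom(X,R[n])=0$ for $n>1$. The subcategory $\K_2(R)$ is hereditary.
\item $C(f)*C(g)$ consists of the objects isomorphic to some $C\smat{f&h\\0&g}$.
\item If $C(f)$ is a retract of $C(g)$, then $f$ is a direct summand of $g\oplus1_{P_0}$. If $C(f)\cong C(g)$, then $f\oplus1_{Q_0\oplus P_0}\cong g\oplus1_{P_0\oplus P_0}$.
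\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conditions are necessary. If they hold and the top term of $X$ has positive degree, then the last differential is a split epimorphism. If the bottom term has degree less than $-1$, then the first differential is a split monomorphism. Removing contractible summands repeatedly leaves a two-term complex. The conditions pass to extensions and summands, and \eqref{her} holds for degree reasons.

(2) A morphism $C(g)\to C(f)[1]$ is represented by a map $h\colon Q_1\to P_0$. Take its shifted mapping cone.

(3) Choose chain maps $\alpha\colon C(f)\to C(g)$ and $\beta\colon C(g)\to C(f)$ with $1-\beta\alpha=(hf,fh)$, where $h\colon P_0\to P_1$. The chain map $(hf,fh)$ is the composite
\[
C(f)\xrightarrow{(f,1)}C(1_{P_0})\xrightarrow{(h,fh)}C(f).
\]
So $\alpha$ and $(f,1)$ give a split monomorphism of complexes $C(f)\to C(g\oplus1_{P_0})$. Hence $f\oplus k\cong g\oplus1_{P_0}$ for some $k$. If $\alpha$ is a homotopy equivalence, then $C(k)$ is contractible. In that case $k\cong1_K$ with $P_0\oplus K\cong Q_0\oplus P_0$, and we add $1_{P_0}$ to both sides.
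\end{proof}

We now apply Section \ref{abstract} with $\T=\K(R)$ and $\cH=\K_2(R)$. Let $\E\subseteq\K_2(R)$ be extension-closed and put $S=R_\E$. Unadorned tensor products are over $R$. The functor $-\otimes S$ factors as $Fq$ for a triangle functor $F\colon\K(R)/\langle\E\rangle\to\K(S)$.

In general $F$ is not fully faithful, but the following is enough. Part (1) is due to Neeman and Ranicki \cite{NR04}; see also \cite{BoS}. Part (2) is the classical normal form and Cramer's rule \cite{Co,Ma,S85}. We include the short proofs.

\begin{proposition}\label{compare}
\begin{enumerate}
\item $F$ is fully faithful on $q(\proj R)$.
\item Let $P,Q\in\proj R$. Every $S$-linear map $\varphi\colon P\otimes S\to Q\otimes S$ has the form $r-cs^{-1}a$, where $r,c,s,a$ are maps in $\proj R$ and $s\in\E$. Consequently $C(\varphi)\cong C\smat{s&a\\c&r}\otimes S$.
\item Let $X,Y\in\K_2(R)$. Then $X\otimes S$ is a retract of $Y\otimes S$ if and only if $qX$ is a retract of $qY$. Also $X\otimes S\cong Y\otimes S$ if and only if $qX\cong qY$.
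\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha\colon qP\to qQ$. Every $\E$-deflation onto $P$ splits, since $\Hom(P,\E[1])=0$. So Lemma \ref{fractions}(1) gives $\alpha=i^{-1}\psi$, with $\psi\colon P\to Y''$ and an $\E$-inflation $i\colon Q\to Y''$. We may take $Y''$ to be the complex $\smat{s\\c}\colon P_1\to P_0\oplus Q$, where $s\in\E$ and $i$ is the inclusion of $Q$. Let $j\colon P_0\to Y''$ be the other inclusion. In $\K(R)$ we have $js+ic=0$, and $\psi=ja+ir$ for some $a\colon P\to P_0$ and $r\colon P\to Q$. Hence
\begin{equation}\label{normal}
\alpha=r-cs^{-1}a .
\end{equation}

Put $S'=\End(qR)$, a ring under $R$. On $\proj R$ there is a natural isomorphism $-\otimes S'\cong\Hom(qR,q(-))$. So $R\to S'$ inverts $\E$, and it factors through a ring homomorphism $u\colon S\to S'$. The functor $F$ gives a ring homomorphism $v\colon S'\to S$ under $R$, and $vu=1$ by the universal property. By \eqref{normal} with $P=Q=R$, the map $u$ is surjective. Hence $v$ is bijective, and (1) follows by additivity.

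Applying $F$ to \eqref{normal} gives the first claim of (2). The second holds because $\smat{s&a\\c&r}$ is associated over $S$ to $s\oplus\varphi$.

In (3), the ``if'' statements follow by applying $F$. Conversely let $X=C(f)$ and $Y=C(g)$, and suppose that $X\otimes S$ is a retract of $Y\otimes S$. By Lemma \ref{dict}(3) over $S$, the map $f\otimes S$ is a retract of $(g\oplus1_P)\otimes S$ for some $P\in\proj R$. By (1), the arrow $qf$ is a retract of the arrow $q(g\oplus1_P)$. Extend the section and the retraction to morphisms of triangles. This gives maps $qX\to qY\to qX$ whose composite is invertible by the five lemma. So $qX$ is a retract of $qY$.

If $X\otimes S\cong Y\otimes S$, then Lemma \ref{dict}(3) and (1) show that the arrows $q(f\oplus1_P)$ and $q(g\oplus1_Q)$ are isomorphic for some $P,Q\in\proj R$. So their cones $qX$ and $qY$ are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
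(1) For any ring homomorphism $R\to S$, the category $\Sigma(S)=\{X\in\K_2(R):X\otimes S\cong0\}$ is thick. If $S=R_\sigma$, then $\sigma\subseteq\Sigma(S)$, and the universal properties give $R_{\Sigma(S)}\cong S$ under $R$. Conversely let $\Sigma$ be thick and let $X\in\Sigma(R_\Sigma)$. Proposition \ref{compare}(3), with $\E=\Sigma$ and $Y=0$, gives $qX=0$. Hence $X\in\Sigma$ by Corollary \ref{saturated}(2). So $\Sigma(R_\Sigma)=\Sigma$.

(2) A class with the listed properties is closed under stable association. By Lemma \ref{dict}(2) and (3), such classes are exactly the classes $\{f:C(f)\in\Sigma\}$ with $\Sigma$ thick. Now use (1).

(3) Let $\E$ consist of the objects isomorphic to $C(s)$ with $s\in\widehat\sigma$. It is extension-closed by Lemma \ref{dict}(2), and $R_\E=R_\sigma$. If $f$ becomes invertible, then $qC(f)=0$ by Proposition \ref{compare}(3). By Corollary \ref{saturated}(1) and Lemma \ref{dict}(2), there are $s,t,u\in\widehat\sigma$ and $w\in\Delta(s,f,t)$ such that $C(w)$ is a retract of $C(u)$. By Lemma \ref{dict}(3), $w$ is a direct summand of some $u\oplus1_P\in\widehat\sigma$. The converse holds because every member of $\Delta(s,f,t)$ is associated over $R_\sigma$ to $s\oplus f\oplus t$.
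\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The condition is sufficient by the last sentence of the previous proof. If $f,g$ become stably associated, then $qC(f)\cong qC(g)$ by Proposition \ref{compare}(3). Corollary \ref{saturated}(3) and Lemma \ref{dict}(2) give $w\in\Delta(s,f,t)$ and $w'\in\Delta(s',g,t')$, with $s,t,s',t'\in\Sigma$, such that $C(w)\cong C(w')$. By Lemma \ref{dict}(3), $w$ and $w'$ are stably associated. Absorb the identity summands into $t$ and $t'$.
\end{proof}

We check that Theorem \ref{A} contains Schofield's classification, even in its semihereditary form (compare \cite{KS,BS}). Let $R$ be right semihereditary. Then $\fp R$ is abelian, its objects have projective dimension at most one, and $\K(R)\simeq D^b(\fp R)$. Every object of $\K(R)$ is the sum of its shifted cohomology modules. The category $\K_2(R)$ consists of the objects $M\oplus P[1]$ with $M\in\fp R$ and $P\in\proj R$.

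\begin{corollary}\label{wide}
If $R$ is right semihereditary, then $\Sigma\mapsto\W=\Sigma\cap\fp R$ is a bijection from the thick subcategories of $\K_2(R)$ to the wide subcategories of $\fp R$. So the latter parametrise the universal localisations of $R$.
\end{corollary}

\begin{proof}
The category $\W$ is closed under extensions. A map $\varphi$ in $\W$ has cone $\coker\varphi\oplus(\ker\varphi)[1]$, so its kernel and cokernel lie in $\W$ by Corollary \ref{saturated}(2). The triangle $P\to0\to P[1]\to P[1]$ shows that $P[1]\in\Sigma$ if and only if $P\in\W$. Hence $\W$ determines $\Sigma$. Conversely, if $\W$ is wide, then the objects of $\K_2(R)$ with cohomology in $\W$ form a thick subcategory that meets $\fp R$ in $\W$.
\end{proof}

\section{Modules over the localisation}

In this section and the next, $R$ is any ring, $\E=\Sigma$ is thick in $\K_2(R)$, and $S=R_\Sigma$. The following proposition describes the isomorphism classes in $\fp S$, and the whole of $V(S)$, in terms of $\Sigma$.

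\begin{proposition}\label{modules}
Every finitely presented $S$-module is isomorphic to $H^0(X\otimes S)$ for some $X\in\K_2(R)$. For $X,Y\in\K_2(R)$ the following hold.
\begin{enumerate}
\item $H^0(X\otimes S)\cong H^0(Y\otimes S)$ if and only if there are $I,J\in\proj R$ and an object $V$ with $V\succeq X\oplus I[1]$ and $V\succeq Y\oplus J[1]$.
\item $H^0(X\otimes S)$ is projective if and only if, for some $n$, some $W\succeq X$ is a retract of some $V\succeq R^n\oplus R^n[1]$.
\item $X\in\cP$ if and only if, for some $n$, some $W\succeq X$ is a retract of some $V\succeq R^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first sentence, apply Proposition \ref{compare}(2) to a free presentation.

(1) We recall Fitting's argument. Suppose that $f\colon P_1\to P_0$ and $g\colon Q_1\to Q_0$ present the same module $M$ over some ring. Then $f\oplus1_{Q_0}$ and $1_{P_0}\oplus g$ are associated to maps $u$ and $v$ whose common image is the kernel of $P_0\oplus Q_0\to M$. Each of $u,v$ factors through the other, so $(u\ \ 0)\cong(u\ \ v)\cong(0\ \ v)$. Hence
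\[
C(f)\oplus(P_0\oplus Q_1)[1]\cong C(g)\oplus(P_1\oplus Q_0)[1].
\]
Apply this over $S$. It shows that $H^0(X\otimes S)\cong H^0(Y\otimes S)$ if and only if $(X\oplus I[1])\otimes S\cong(Y\oplus J[1])\otimes S$ for some $I,J\in\proj R$. Now use Proposition \ref{compare}(3) and Corollary \ref{saturated}(3).

(2), (3) A two-term complex over $S$ has projective $H^0$ exactly when it is a retract of some $S^n\oplus S^n[1]$. It is isomorphic to a projective module in degree $0$ exactly when it is a retract of some $S^n$. Use Proposition \ref{compare}(3) and Theorem \ref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Triangles whose end terms lie in $\cP$ split after tensoring with $S$. So $\cP$ is extension-closed, and $X\mapsto H^0(X\otimes S)$ defines a homomorphism
\[
\theta\colon A^+(\cP)/([E]=0,\ E\in\Sigma)\longrightarrow V_R(S).
\]
A module $P$ in $V_R(S)$ satisfies $P\oplus(Q'\otimes S)\cong Q\otimes S$ for some $Q,Q'\in\proj R$. Applying Proposition \ref{compare}(2) to the inclusion $Q'\otimes S\to Q\otimes S$ shows that $\theta$ is surjective.

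Every element of the source of $\theta$ is the class of an object. Suppose $\theta[X]=\theta[Y]$. Then $X\otimes S\cong Y\otimes S$, so some $V$ lies in both $\Sigma*X*\Sigma$ and $\Sigma*Y*\Sigma$, by Proposition \ref{compare}(3) and Corollary \ref{saturated}(3). Since $\Sigma\subseteq\cP$, all the objects in the corresponding triangles lie in $\cP$. Hence $[X]=[V]=[Y]$, and $\theta$ is injective.

Now let $R$ be right semihereditary. Let $M=\coker f$, where $f$ is an injective map in $\proj R$. Then $\Ext^1_R(M,-)$ vanishes on $S$-modules if and only if $f\otimes S$ is a split monomorphism. So $\cR=\cP\cap\fp R$. We use three facts.
\begin{itemize}
\item $\cR$ is closed under finitely generated submodules, since finitely presented modules have projective dimension at most one.
\item If $M\in\cR$ and $M\otimes S=0$, then $M\in\W$, by Theorem \ref{A}.
\item If $X\in\cP$, then $H^0X\in\cR$ and $H^{-1}X\otimes S=0$, since $X\cong H^0X\oplus(H^{-1}X)[1]$.
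\end{itemize}

We show that $A^+(\cR)/([E]=0,\ E\in\W)\to V(S)$ is injective. A triangle with terms $X,Y,Z\in\cP$ gives an exact sequence
\[
H^{-1}Z\to H^0X\to H^0Y\to H^0Z\to0 .
\]
The image $J$ of the first map lies in $\cR$ and has $J\otimes S=0$, so $J\in\W$. Also $H^0X/J$ embeds in $H^0Y$ and so lies in $\cR$. Thus $[H^0Y]=[H^0X]+[H^0Z]$ modulo $\W$. As $H^0(\Sigma)\subseteq\W$, the functor $H^0$ induces a left inverse of the natural map from $A^+(\cR)/([E]=0,\ E\in\W)$ to the source of $\theta$. Injectivity follows from that of $\theta$.

For surjectivity, let $P$ be a direct summand of $S^n$. Write $P\cong H^0(X\otimes S)$ with $X=C(f\colon P_1\to P_0)$. The composite $P_0\otimes S\to P\to S^n$ kills $f\otimes S$. By Proposition \ref{compare}(1) it lifts to a map $qP_0\to qR^n$ that kills $qf$. This map extends to $\alpha\colon qX\to qR^n$, and $H^0(F\alpha)$ is the inclusion of $P$. Write $\alpha=i^{-1}\psi p^{-1}$ as in Lemma \ref{fractions}(1), with $\psi\colon X'\to Y''$ and $Y''\succeq R^n$. Then $Y''\in\cP$, so the image $I$ of $H^0\psi\colon H^0X'\to H^0Y''$ lies in $\cR$. The map $H^0\psi\otimes S$ is isomorphic to $H^0(F\alpha)$, so it is injective. Hence the surjection $H^0X'\otimes S\to I\otimes S$ is bijective, and $P\cong I\otimes S$.
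\end{proof}

\section{The exact sequence}

Let $\N=\{Z\in\K(R):Z\otimes S\cong0\}$. Neeman and Ranicki \cite{NR01} (see also \cite{N07}) prove, with no hypothesis on $\Sigma$, that $\N$ is the thick subcategory of $\K(R)$ generated by $\Sigma$. They also prove that the functor from the idempotent completion of $\K(R)/\N$ to $\K(S)$ induces isomorphisms on $K_0$ and $K_1$. With Waldhausen's localisation theorem this gives an exact sequence
\[
K_1(R)\to K_1(S)\to K_0(\N)\to K_0(R)\to K_0(S).
\]
Theorem \ref{D} therefore follows from the next proposition.

\begin{proposition}
We have $\N=\langle\Sigma\rangle$, and the natural map $K_0(\Sigma)\to K_0(\N)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $Z\in\N$. After a shift, $Z$ is concentrated in degrees $-n,\dots,0$. If $n\le1$, then $Z\in\Sigma$ by Theorem \ref{A}. Let $n\ge2$, and let $d\colon Z^{-1}\to Z^0$ be the last differential. Over $S$ it has a right inverse, which we write as $r-cs^{-1}a$ with $s\in\Sigma$. The map $m=\smat{s&a\\dc&dr}$ is associated over $S$ to $s\oplus1$, so $m\in\Sigma$. The maps $(c\ \ r)$ in degree $-1$ and $(0\ \ 1)$ in degree $0$ form a chain map $C(m)\to Z$ that is surjective in degree $0$. Its cone lies in $\N$ and is isomorphic to a complex in degrees $-n,\dots,-1$. Induction on $n$ gives $Z\in\langle\Sigma\rangle$.

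So every $Z\in\N$ lies in some $A_1[m_1]*\dots*A_k[m_k]$ with $A_j\in\Sigma$. Call $\sum_j(-1)^{m_j}[A_j]\in K_0(\Sigma)$ the weight of this expression. If the weight depends only on $Z$, then it is additive on triangles, by concatenation, and it defines the required inverse map.

Since $0\in Z*Z[1]$, it suffices to show that every expression for $0$ has weight zero. Sorting the factors as in Lemma \ref{sort} and merging those with equal shifts preserves the weight. After a shift we may therefore assume that $0\in A_0*A_1[1]*\dots*A_n[n]$. So there are triangles $Z_{k-1}\to Z_k\to A_k[k]\to Z_{k-1}[1]$ in $\N$ with $Z_{-1}=Z_n=0$. Putting $B_k=Z_k[-k]$, we obtain triangles
\[
B_k\to A_k\to B_{k-1}\to B_k[1]\qquad(0\le k\le n).
\]
Descending induction from $B_n=0$ gives $H^j(B_k)=0$ for $j>0$. Ascending induction from $B_{-1}=0$ gives $\Hom(B_k,R[j])=0$ for $j>1$. By Lemma \ref{dict}(1) and Theorem \ref{A}, $B_k\in\K_2(R)\cap\N=\Sigma$. Thus $[A_k]=[B_k]+[B_{k-1}]$ in $K_0(\Sigma)$, and the alternating sum vanishes.
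\end{proof}

\section{Scope and sharpness}\label{limits}

Let $k$ be a field.

\begin{example}[Injective maps can miss almost all localisations]
Let $k$ be infinite, let $A$ be the Kronecker algebra with arrows $x,y$, and let $R$ be the trivial extension of $A$. Since $R$ is self-injective, every injective map in $\proj R$ splits. Inverting such maps only kills a subset of the two indecomposable projectives, so it produces at most four localisations.

On the other hand, regard $s_\lambda=x-\lambda y$, for $\lambda\in k$, as a map between the indecomposable projectives. The representation $R\to A\to M_2(k)$ of dimension vector $(1,1)$ with $x=\mu$ and $y=1$ inverts $s_\lambda$ exactly when $\lambda\ne\mu$. So distinct sets of maps $s_\lambda$ give distinct localisations, and there are at least $2^{|k|}$ of them.
\end{example}

\begin{example}[Corollary \ref{saturated}(2) fails for three-term complexes]
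Let $R$ be the path algebra of a linearly oriented quiver with five vertices, modulo all paths of length two. Number the indecomposable projectives so that $\Hom(P_i,P_j)$ is $k$ for $j\in\{i,i+1\}$ and is zero otherwise. Let $\cH\subseteq\K(R)$ consist of the objects isomorphic to complexes in degrees $-2,-1,0$. It is closed under extensions and summands, and it satisfies \eqref{her} for $n\ge3$. In these degrees put
\[
X=(P_1\to P_2\to P_3),\qquad Y=(P_3\to P_4\to P_5),
\]
with nonzero differentials. There are no nonzero graded maps of degree $0$ or $1$ from $X$ to $Y$ or from $Y$ to $X$. The endomorphism complex of each of $X,Y$ is a surjection $k^3\to k^2$ in degrees $0,1$. Hence $G=X\oplus Y$ has $\End(G)=k\times k$ and $\Hom(G,G[1])=0$.

It follows that $\E=\operatorname{add}G$ is closed under extensions, and that every map in $\E$ is the direct sum of an isomorphism and a zero map. The complexes $X,Y$ are minimal, so none of $X[\pm1]$, $Y[\pm1]$ lies in $\cH$. Therefore $\E$ is thick in $\cH$.

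However, the identity of $P_3$ defines a map $Y\to X[2]$. Cancelling $P_3$ in its cone leaves a direct sum of shifts of $(P_1\to P_2)$ and $(P_4\to P_5)$. So $C(P_1\to P_2)$ lies in $\thick_{\K(R)}(\E)\cap\cH$ but not in $\E$.
\end{example}

\begin{example}[What does not extend from hereditary rings]
The first formula of Theorem \ref{C} needs $V_R(S)$ in place of $V(S)$. For the local ring $R=k[[x,y]]/(xy)$, inverting $x+y$ gives $S=k((x))\times k((y))$, and $K_0(R)\to K_0(S)$ is not surjective.

For hereditary $R$, Schofield also shows that induction identifies a full subcategory of $\fp R$ with the finitely presented $S$-modules $N$ such that $\Hom_S(N,S)=0$ \cite[Theorem 3.5]{S07b}. No such statement holds for all rings. For $R=k[x,y]$ and $S=R[y^{-1}]$, the module $N=S/xS$ has endomorphism ring $k[y,y^{-1}]$. This is not a finitely generated $R$-module, whereas $\End_R(M)$ is one for every $M\in\fp R$.
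\end{example}

\end{document}
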